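# The Fading Number of Non-Coherent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the constant that follows the double-logarithmic term in the high-SNR capacity of a non-coherent fading network. For cooperating and for independent transmitters, the result holds for every stationary ergodic fading law of finite second moment and finite differential entropy rate. With feedback it holds if the past and the future of the fading have finite mutual information, and without this condition the constant need not exist.

## 1 Introduction

We study a network whose inputs are multiplied by a random matrix and observed in Gaussian noise. The terminals know only the law of the matrix. Some of its entries vanish identically, and the others form a stationary process of finite differential entropy rate.

Lapidoth [1] showed that the capacity of such a network is $\kappa\log\log\mathrm{SNR}+O(1)$, where the integer $\kappa$ is determined by the vanishing entries. (The 2004 version of [1] proves the lower bound for Gaussian marginals.) At this precision the fading law, transmitter cooperation and feedback are all invisible. Our purpose is to obtain the expansion

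$$C=\kappa\log\log\mathrm{SNR}+\chi+o(1)$$

and to identify the *fading number* $\chi$. Whereas $\kappa$ is the largest number of power levels that the receivers can see at once, $\chi$ accounts for all the ways of arranging these levels. It reveals gains from both cooperation and feedback.

Fading numbers were introduced by Lapidoth and Moser [2] for matrices without zeros, where $\kappa=1$. In that setting Moser found the fading number of multiple-antenna channels without feedback [3], [4], and showed that feedback does not increase it if there is one transmit antenna [5]. Lin and Moser [6] treated a memoryless Ricean multiple-access channel. We allow every pattern of zeros. Our results on feedback with several transmit antennas appear to be new even for $\kappa=1$. We borrow the widely separated power levels from [1], and the splitting of the output into a scale and a direction from [2]–[4].

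Section 2 states the results, Section 3 proves the main theorem, and Section 4 discusses it. Two arguments on feedback and the evaluation of the examples are in the appendices.

## 2 Channel Model and Main Result

The network has a set $\mathcal T$ of $n_{\rm T}$ transmitters and a set $\mathcal R$ of $n_{\rm R}$ receivers. Its time-$k$ output is

$$Y_k=\mathbb H_kX_k+Z_k,$$

where $\{Z_k\}$ is IID $\mathcal N_{\mathbb C}(0,\mathsf I)$ and independent of the fading. The entries $H_k(r,t)$ with $(r,t)$ in a given set $\mathcal Z$ are zero. The other entries form a vector $H_k$. We assume that $\{H_k\}$ is stationary and ergodic, with

$$\mathsf E\|H_1\|^2<\infty,\qquad \bar h=\lim_{n\to\infty}\tfrac1n h(H^n)>-\infty. \tag{1}$$

Here $H^n=(H_1,\dots,H_n)$. Put

$$\epsilon_n=\tfrac1nh(H^n)-\bar h=\tfrac1nI(H_{-\infty}^0;H^n),\qquad K=I(H_{-\infty}^0;H_1^\infty).$$

Then $\epsilon_n\to0$. The quantity $K$ is finite, for example, for Markov fading of any finite order.

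Let $F_n^\bullet(\mathcal E)$ be the supremum of $I(M;Y^n)$ over messages $M$ that are independent of the fading and the noise, in one of three settings:

- $\bullet={\rm SU}$: $X^n$ is a function of $M$.
- $\bullet={\rm FB}$: $X_k$ is a function of $(M,Y^{k-1})$.
- $\bullet={\rm MAC}$: $M=X^n$, and different transmitters send independent sequences.

Using independent blocks shows that $F_n^\bullet$ is superadditive. As in [1, Eq. (15)], capacity means $C_\bullet(\mathcal E)=\lim_n F_n^\bullet(\mathcal E)/n$.

We impose $\frac1n\sum_k\mathsf E\|X_k\|^2\le n_{\rm T}\mathcal E$, but our lower bounds use only inputs with $|X_k(t)|^2\le\mathcal E$. Scaling $\mathcal E$ by a constant changes $\log\log\mathcal E$ by $o(1)$, so the results cover peak and average constraints, individual or total.

Let $\mathcal R_t=\{r:(r,t)\notin\mathcal Z\}$ be the receivers that hear $t$. As in [1], we discard zero rows and columns. A *power chain* is a sequence of transmitters each of which is heard by a receiver that hears none of its predecessors. Let $\kappa$ (the $\kappa^*$ of [1]) be the greatest length of a power chain.

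Call a union of sets $\mathcal R_t$ *covered*. A power chain gives a strictly increasing chain of nonempty covered sets. Conversely, such a chain gives a power chain: choose in each member a set $\mathcal R_t$ not contained in the preceding member. The longest such chains therefore have length $\kappa$.

**Definition 1.** A *layering* $\phi$ is a chain $\emptyset=\mathcal D_0\subsetneq\dots\subsetneq\mathcal D_\kappa=\mathcal R$ of covered sets. Its layers are

$$\mathcal B_\nu=\mathcal D_\nu\setminus\mathcal D_{\nu-1},\qquad \mathcal A_\nu=\{t:\mathcal R_t\subseteq\mathcal D_\nu,\ \mathcal R_t\not\subseteq\mathcal D_{\nu-1}\}.$$

The receivers in $\mathcal B_\nu$ hear no transmitter in $\mathcal A_\eta$ for $\eta<\nu$. They all hear every $t\in\mathcal A_\nu$, since otherwise $\mathcal D_{\nu-1}\cup\mathcal R_t$ could be inserted in the chain.

Let $r_\nu$ be the first receiver in $\mathcal B_\nu$. For $v\in(\mathbb C\setminus\{0\})^{\mathcal R}$, let $R(\phi,v)$ list the ratios $v(r)/v(r_\nu)$ for $r\in\mathcal B_\nu\setminus\{r_\nu\}$ and $1\le\nu\le\kappa$.

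We write $h_\lambda$ for entropy relative to counting measure on discrete coordinates, Lebesgue measure on real ones, and $\lambda(dy)=dy/(\pi|y|^2)$ on complex ones. For a complex $Y$ this is the differential entropy of $(\log|Y|^2,\arg Y/2\pi)$, so

$$h_\lambda(Y)=h(Y)-\mathsf E\log\pi|Y|^2 .$$

It is invariant under scaling of complex coordinates, and under the map $v\mapsto((v(r_\nu))_\nu,R(\phi,v))$.

**Definition 2.** A *scheme* of length $n$ has a message $M$ that is independent of the fading. At time $k$ it selects a layering $\Phi_k$, levels $S_k$ in $\Delta=\{1\ge s_1>\dots>s_\kappa>0\}$, and a vector $\Xi_k\in\mathbb C^{\mathcal T}$ with $\|\Xi_k(\mathcal A_\nu)\|=1$ for every layer of $\Phi_k$. Put

$$V_k(\mathcal B_\nu)=\mathbb H_k(\mathcal B_\nu,\mathcal A_\nu)\,\Xi_k(\mathcal A_\nu),\qquad W_k=(\Phi_k,R(\Phi_k,V_k)).$$

The *value* of the scheme is

$$J=h_\lambda(S^n,W^n)-h_\lambda(V^n|M). \tag{2}$$

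Let $J_n^\bullet$ be the supremum of $J$ over the following classes.

- FB: $(\Phi_k,\Xi_k)$ is a function of $(M,V^{k-1})$. The $S_k$ are IID, uniform on $\Delta$, and independent of everything else. They thus contribute $-n\log\kappa!$ to (2).
- SU: the same, with $(\Phi_k,\Xi_k)$ a function of $M$ alone.
- MAC: $M$ consists of vectors $(U_1(t),\dots,U_n(t))\in[0,1]^n$ that are independent across $t\in\mathcal T$. Almost surely, for each $k$ there must be a layering $\Phi_k$ such that $U_k$ has a unique maximizer $t_\nu$ in each $\mathcal A_\nu$ and $S_k=(U_k(t_\nu))_\nu$ lies in $\Delta$. The vector $\Xi_k$ is the indicator of $\{t_1,\dots,t_\kappa\}$.

In the last case $\Phi_k$ is unique, since it sorts the receivers by the highest level that they hear. Neither the noise nor the SNR appears in Definition 2.

**Theorem 3.** *Assume (1). The three limits $\chi_\bullet=\lim_n J_n^\bullet/n$ exist and are finite.*

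*(a) For $\bullet\in\{{\rm SU},{\rm MAC}\}$,*

$$\lim_{\mathcal E\to\infty}\{C_\bullet(\mathcal E)-\kappa\log\log\mathcal E\}=\chi_\bullet, \tag{3}$$

*and $0\le\chi_\bullet-J_n^\bullet/n\le\epsilon_n$. In particular, $\chi_\bullet=J_1^\bullet$ for memoryless fading.*

*(b) If $K<\infty$, then (3) also holds for $\bullet={\rm FB}$. In general the lower limit is at least $\chi_{\rm FB}$.*

*(c) There is a network with three transmitters and four receivers that satisfies (1) and for which $C_{\rm FB}(\mathcal E)-\kappa\log\log\mathcal E$ has no limit.*

Below, $\gamma$ is Euler's constant and $\psi$ is the digamma function.

**Corollary 4.**

*(i) If the nonzero entries are IID $\mathcal N_{\mathbb C}(0,1)$ in space and time, then*

$$\chi_{\rm SU}=\chi_{\rm FB}=\log\Big(\frac1{\kappa!}\sum_\phi\prod_{\nu=1}^\kappa e^{g(|\mathcal B_\nu|)}\Big),\qquad g(b)=b\psi(b)-b-\log(b-1)!.$$

*(ii) Under the same law, consider Wyner's linear network [7], in which $\mathcal R_t=\{t,t+1\}$ for $1\le t\le m$. With $c_m=-2\gamma-(m-1)(1+\gamma)$,*

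$$\chi_{\rm SU}=c_m+\log\frac{2^{m-1}}{m!},\qquad \chi_{\rm MAC}=c_m-\lfloor\tfrac m2\rfloor\log\lfloor\tfrac m2\rfloor-\lceil\tfrac m2\rceil\log\lceil\tfrac m2\rceil .$$

*(iii) Let $\kappa=n_{\rm T}=n_{\rm R}=m$, and number the terminals so that $\mathbb H_k$ is triangular. Let $\succ$ be the partial order generated by the pairs $(r,t)\notin\mathcal Z$ with $r\ne t$, and let $e(\succ)$ count its linear extensions. Let $\bar h_\lambda$ be the $h_\lambda$-entropy rate of the diagonal. Then (3) holds in all three settings, even if $K=\infty$, with*

$$\chi_{\rm SU}=\chi_{\rm FB}=\log\frac{e(\succ)}{m!}-\bar h_\lambda,\qquad \chi_{\rm MAC}=\max_w\sum_t\log w_t-\bar h_\lambda .$$

*The maximum is over positive weights whose sum along every chain of $\succ$ is at most one.*

*(iv) Let one receiver hear two transmitters through independent unit-variance Rayleigh Gauss–Markov processes of correlation $\rho\in(0,1)$. Then*

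$$\chi_{\rm FB}>\chi_{\rm SU}=-1-\gamma-\log(1-\rho^2).$$

The value of $\chi_{\rm SU}$ in (iv) is due to Koch and Lapidoth [8]. The corollary is proved in Appendix C.

## 3 Proof of Theorem 3

We first reduce (a) and (b) to blocks of fixed length. Write $L=\log\mathcal E$ and $G_k=(H_k,Z_k)$. The letter $c$ denotes constants.

Call a feedback encoder or an FB scheme *informed* if $M$ is only required to be conditionally independent of $G_1^\infty$ given $G_{-\infty}^0$. Denote the corresponding suprema by $F_n^+$ and $J_n^+$.

**Proposition 5.** *For fixed $n$ and $\bullet\in\{{\rm SU},{\rm FB},{\rm MAC}\}$, we have $F_n^\bullet(\mathcal E)-n\kappa\log L\to J_n^\bullet$, which is finite. Moreover, $\limsup\{F_n^+(\mathcal E)-n\kappa\log L\}\le J_n^+$.*

Granting this, superadditivity of $F_n^\bullet$ shows that $J_n^\bullet$ is superadditive and that

$$\liminf_{\mathcal E\to\infty}\{C_\bullet-\kappa\log L\}\ge\sup_nJ_n^\bullet/n=\chi_\bullet .$$

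For the upper bounds, cut a transmission into $j$ blocks of length $n$, indexed by $(i)$. Without feedback,

$$I(X^{jn};Y^{jn})\le\sum_i\Big(I(X_{(i)};Y_{(i)})+I(Y_{(i)};Y_{(<i)}|X^{jn})\Big),$$

and the last term is at most $n\epsilon_n$ by data processing. With feedback,

$$I(M;Y^{jn})\le\sum_iI(M,Y_{(<i)};Y_{(i)}),$$

and $(M,Y_{(<i)})$ is the message of an informed encoder for Block $i$.

The blocks may have different powers $\mathcal E_i$. By Proposition 5 and monotonicity, for every $\varepsilon>0$ there is an $\mathcal E_0$ such that

$$F_n^\bullet(\mathcal E_i)\le n\kappa\log\log(\mathcal E_i+\mathcal E_0)+J_n^\bullet+\varepsilon\qquad\text{for all }\mathcal E_i\ge0,$$

and likewise for $F_n^+$. Jensen's inequality now bounds the upper limit in (a) by $J_n^\bullet/n+\epsilon_n$, which proves (a). It also gives

$$\limsup_{\mathcal E\to\infty}\{C_{\rm FB}-\kappa\log L\}\le\chi^+:=\inf_nJ_n^+/n. \tag{4}$$

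Appendix A shows that $\chi^+\le\chi_{\rm FB}$ when $K<\infty$, which proves (b). Appendix B proves (c). We turn to Proposition 5.

### 3.1 The Converse

We need three continuity lemmas. Let $\mathcal P$ be the compact set of matrices acting on $G_k$ whose row $r\in\mathcal R$ involves only $H_k(r,\cdot)$ and $Z_k(r)$ and has squared norm in $[1,n_{\rm T}+1]$. The rows of such a matrix are orthogonal.

An *observation* is a triple $(T,\Phi,V)$ in which $V=\mathsf PG_k$, $\mathsf P\in\mathcal P$, and $(T,\Phi,\mathsf P)$ is conditionally independent of $G_k$ given $G_{-\infty}^{k-1}$. Here $\Phi$ is a layering or an extra symbol $*$. Put $W=(\Phi,R(\Phi,V))$, with $R(*,V)$ empty. For an event $E$ determined by $T$, write

$$h_\lambda(\,\cdot\,|T;E)=\Pr(E)\,h_\lambda(\,\cdot\,|T,E).$$

**Lemma 6.** *There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on the network, with the following property. Suppose that the laws of two observations, restricted to events $E$ and $E'$, are within $\delta$ in total variation. Then*

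$$|h_\lambda(V|T;E)-h_\lambda(V'|T';E')|\le\omega(\delta),$$

*and likewise for $W$. These entropies are uniformly bounded, and the variables $\log|V(r)|$ are uniformly integrable.*

*Proof.* Let $f$ be the conditional density of $G_k$ given its past, relative to the standard Gaussian law. Let $Q$ be the measure under which $G_k$ is standard Gaussian and independent of its past and of $(T,\Phi,\mathsf P)$. The true measure is $fQ$.

The law of $f$ under $Q$ is fixed, and $\mathsf E_Qf\log^+f<\infty$ by (1). By the de la Vallée-Poussin theorem, $\mathsf E_Q\Psi(f)<\infty$ for some convex nondecreasing $\Psi$ with $\Psi(0)=0$ and $\Psi(x)/(x\log x)\to\infty$.

Let $\mu=\mathcal N_{\mathbb C}(0,(n_{\rm T}+1)\mathsf I)$. Under $Q$, the $\mu$-density $q_0$ of $V$ given $T$ is at most $c_0=(n_{\rm T}+1)^{n_{\rm R}}$. The true density is $q=q_0\mathsf E_Q[f|T,V]$. By convexity,

$$\int\Psi(q/c_0)\,d(P_T\times\mu)\le\mathsf E_Q\Psi(f),$$

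so the functions $q\log q$ are uniformly integrable.

Next apply $xy\le x\log^+x+e^y$, with $x=f$ and $y=|\log|V(r)||$, on the event that $y$ is large. Since $e^y$ is uniformly integrable under $Q$, the variables $\log|V(r)|$ are uniformly integrable under the true measure. So are $\|V\|^2\le c\|G_k\|^2$ and hence $\log\frac{d\mu}{d\lambda}(V)$. Now

$$h_\lambda(V|T;E)=-\int_E q\log q\,d(P_T\times\mu)-\mathsf E\Big[\log\frac{d\mu}{d\lambda}(V);E\Big].$$

Both terms are bounded, and the second is uniformly continuous in total variation. For the first, let $m$ be the minimum of the two restricted laws of $T$. Each exceeds $m$ by a mass of at most $\delta$, and $\int|q-q'|\,d(m\times\mu)\le4\delta$. Uniform integrability of $q\log q$ and $q'\log q'$ gives the claim.

For $W$, use as reference measure on each layering $\phi$ the image of $\mu$ under $R(\phi,\cdot)$. Its $\lambda$-density is

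$$\prod_\nu\Big((|\mathcal B_\nu|-1)!\prod_{r\in\mathcal B_\nu}\frac{|v(r)|^2}{\|v(\mathcal B_\nu)\|^2}\Big). \tag{5}$$

The logarithm of (5) is uniformly integrable, and the $Q$-density of $W$ given $T$ is again at most $c_0$. The same argument applies. ∎

**Lemma 7.** *Let $M$ be informed. For measurable $\mathcal P$-valued rules $\mathsf P_k,\mathsf P'_k$, put*

$$V_k=\mathsf P_k(M,V^{k-1})G_k,\qquad V_k'=\mathsf P_k'(M,V'^{\,k-1})G_k .$$

*Suppose that, when both rules are evaluated along $(M,V^n)$, we have $\max_{k\le n}\|\mathsf P_k-\mathsf P_k'\|\le\delta$ with probability at least $1-\delta$. Then the total variation distance between the laws of $(M,V^n)$ and $(M,V'^{\,n})$ tends to zero with $\delta$, uniformly in $M$ and the rules.*

*Proof.* First suppose that the bound holds everywhere. The right pseudo-inverse $\mathsf P_k'^{\,\dagger}$ has norm at most one. Along $(M,V^n)$ put

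$$\mathsf A_k=\mathsf I+\mathsf P_k'^{\,\dagger}(\mathsf P_k-\mathsf P_k'),\qquad \hat G_k=\mathsf A_kG_k .$$

Then $\|\mathsf A_k-\mathsf I\|\le\delta$ and $\mathsf P_k'\mathsf A_k=\mathsf P_k$. Thus $V^n$ is what the primed rules produce from $\hat G^n$, and it suffices to compare $\hat G^n$ with $G^n$.

Condition on $(M,G_{-\infty}^0)$. The density $f$ of $G^n$ then depends only on $G_{-\infty}^0$. Since $\mathsf A_k$ depends only on earlier coordinates, $g\mapsto\hat g$ is a bijection, and by Fubini's theorem $\hat G^n$ has density $f(g)/\prod_k|\det\mathsf A_k|^2$ at $\hat g$.

If $f$ is continuous and compactly supported, this density tends to $f$ in $L^1$, uniformly in the rules. The same holds for every $f$ by approximation, since push-forwards are $L^1$ contractions. Dominated convergence removes the conditioning.

In general, use an intermediate rule that equals $\mathsf P_k'$ where the bound holds and $\mathsf P_k$ elsewhere. Its output is close in law to $V^n$ by the first part. It therefore violates the bound with small probability, and until it does so it coincides with $V'^{\,n}$. ∎

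**Lemma 8.** *Let $A_j$ take values in a finite disjoint union of products of lines and circles, with bounded first moments. If $(A_j,T_j)\to(A,T)$ in law, then $\limsup h(A_j|T_j)\le h(A|T)$.*

*Proof.* Let $q(a)$ be the probability density proportional to $e^{-\sqrt{|a|}}$. Then

$$h(A_j|T_j)=-D(P_{A_jT_j}\|q\times P_{T_j})-\mathsf E\log q(A_j).$$

Relative entropy is jointly lower semicontinuous under weak convergence, and the last term converges by uniform integrability. ∎

We now classify the inputs. For an input $x$, let $\ell(r)$ be the largest $\log^+|x(t)|^2$ among the transmitters heard by $r$. The sets $\{r:\ell(r)\ge s\}$ with $s>0$ are covered, so $\ell$ takes at most $\kappa$ positive values. List them, padded with zeros, as $\ell_1\ge\dots\ge\ell_\kappa\ge\ell_{\kappa+1}=0$.

Call $x$ *separated* if all $\kappa$ gaps $\ell_\nu-\ell_{\nu+1}$ are at least $\sqrt L$. The level sets then form a layering, and $\ell_\nu=\max_{t\in\mathcal A_\nu}\log|x(t)|^2$.

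If $X_k$ is separated, let $\tilde\Phi_k$ be this layering and put

$$\tilde V_k(\mathcal B_\nu)=\frac{Y_k(\mathcal B_\nu)}{\|X_k(\mathcal A_\nu)\|},\qquad \tilde S_{k,\nu}=\frac{\log|Y_k(r_\nu)|^2}{L}.$$

Otherwise put $\tilde\Phi_k=*$ and $\tilde V_k(r)=e^{-\ell(r)/2}Y_k(r)$, and leave $\tilde S_k$ empty. In both cases $\tilde V_k=\mathsf P_kG_k$ with $\mathsf P_k\in\mathcal P$. Let $\tilde W_k=(\tilde\Phi_k,R(\tilde\Phi_k,\tilde V_k))$. The chain rule and scale invariance give

$$I(M;Y^n)=h_\lambda(Y^n)-h_\lambda(\tilde V^n|M), \tag{6}$$

and the last term is bounded by Lemma 6.

Let $E_k$ be the event that $X_k$ is not separated, and let $p_k=\Pr(E_k)$. We claim that

$$h_\lambda(Y_k|E_k^c)\le\kappa\log L+\mathsf E[\Gamma_k|E_k^c],\qquad h_\lambda(Y_k|E_k)\le(\kappa-\tfrac12)\log L+\mathsf E[\Gamma_k|E_k], \tag{7}$$

where $\Gamma_k=c+\ell_1/L+\sum_r|\log|\tilde V_k(r)|^2|$.

To see this, describe the integers $\lceil\ell(r)\rceil$ by one of finitely many patterns and by $\kappa$ integer gaps. A geometric distribution encodes a gap $j$ in at most $\log(1+a)+j/a$ nats. Take $a=L$, except that on $E_k$ we name a short gap and use $a=\sqrt L$ for it. Given these integers, bound the entropy of each $\log|Y_k(r)|^2-\lceil\ell(r)\rceil$ using a Laplace density, and that of each phase by zero. This proves (7).

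Markov's inequality gives $\Pr(\ell_1>L+s)\le n\,n_{\rm T}e^{-s}$. Together with Lemma 6, this shows that the $\Gamma_k$ are uniformly integrable.

It suffices to consider sequences of encoders, with $\mathcal E\to\infty$, for which $I(M;Y^n)-n\kappa\log L$ is bounded below. For these, (6) and (7) force $p_k=O(1/\log L)$. Hence $p_kh_\lambda(Y_k|E_k)\le p_k\kappa\log L+o(1)$.

Expand $h_\lambda(Y^n)\le h_\lambda(\tilde\Phi^n,Y^n)$ by the chain rule, retaining only $(\tilde S^{k-1},\tilde W^{k-1})$ from the past. On $E_k^c$, the output is described by $L\tilde S_k$, $\tilde W_k$ and $\kappa$ phases. On $E_k$, use the bound just obtained. The result is

$$I(M;Y^n)-n\kappa\log L\le h_\lambda(\tilde S^n,\tilde W^n)-h_\lambda(\tilde V^n|M)+o(1). \tag{8}$$

*Cooperating transmitters.* Every weak limit of $\tilde S_k$ lies in the closure of $\Delta$, which has volume $1/\kappa!$. By Lemma 8,

$$h_\lambda(\tilde S^n,\tilde W^n)\le h_\lambda(\tilde W^n)-n\log\kappa!+o(1).$$

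View the encoder as a function of $(M,\tilde V^{k-1})$, and define a scheme by evaluating this function at $(M,V^{k-1})$. If the resulting input $x$ is separated, use its layering and the directions $x(\mathcal A_\nu)/\|x(\mathcal A_\nu)\|$. Otherwise make a fixed choice. The scheme is SU, FB or informed when the encoder is.

On separated inputs the two rules differ by $O(e^{-\sqrt L/2})$. By Lemma 7, the distance between the laws of $(M,\tilde\Phi^n,\tilde V^n)$ and $(M,\Phi^n,V^n)$ tends to zero. Applying Lemma 6 to each term of the chain rule bounds (8) by the value of the scheme plus $o(1)$.

*Independent transmitters.* Pass to a subsequence along which the levels $L^{-1}\log^+|X_k(t)|^2$ converge in law, jointly with $\mathsf P^n$, $G^n$, $\tilde S^n$ and $\tilde W^n$. The limiting levels $U_k(t)$ lie in $[0,1]$. They are independent across transmitters and independent of the fading. Denoting the other limits without tildes, we have $S_{k,\nu}=\max_{t\in\mathcal A_\nu}U_k(t)$.

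By (8) and Lemma 8, $h_\lambda(S^n,W^n)>-\infty$. Thus $S^n$ has a density. So $S_k\in\Delta$ almost surely, and its components avoid the countably many atoms of the $U_k(t)$. Two independent variables can almost surely coincide only at an atom, so each maximum is attained by a unique $t_\nu$.

Consequently, the rows $r\in\mathcal B_\nu$ of the limit of $\mathsf P_k$ select $H_k(r,t_\nu)$, up to a common phase. Thus $(S^n,W^n)$ comes from the MAC scheme defined by $U$. Finally, $h_\lambda(\tilde V^n|M)$ is the expectation of a function of $\mathsf P^n$ that is bounded and continuous by Lemmas 6 and 7. It therefore tends to $h_\lambda(V^n|U)$. By Lemma 8, the upper limit of (8) is at most $J_n^{\rm MAC}$.

### 3.2 The Direct Part

By Lemma 6, the values of all schemes of length $n$ are bounded above, and those of SU and FB schemes are finite. A MAC scheme of finite value is obtained from a longest power chain: give its members uniform levels on disjoint decreasing intervals, and give the other transmitters level zero.

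Fix a scheme of finite value, and include $S^n$ in $M$. Let $\Theta$ be a collection of independent uniform phases, and put

$$a_{k,\nu}=\mathcal E^{S_{k,\nu}/2}e^{i\Theta_{k,\nu}},\qquad \tilde V_k(\mathcal B_\nu)=Y_k(\mathcal B_\nu)/a_{k,\nu}.$$

Cooperating transmitters send $X_k(\mathcal A_\nu)=a_{k,\nu}\Xi_k(\mathcal A_\nu)$, using $\tilde V^{k-1}$ in place of $V^{k-1}$. Independent transmitters send $\mathcal E^{U_k(t)/2}$ with independent uniform phases, and $\Theta_{k,\nu}$ is then the phase of $t_\nu$. Let $\tilde\Phi_k$ be the layering used, and define $\tilde S_k$ and $\tilde W_k$ by the formulas of Section 3.1.

For almost every $M$, the noise and the weaker transmitters enter $\tilde V_k$ with coefficients that tend to zero. By Lemma 7, $(M,\Theta,\tilde\Phi^n,\tilde V^n)$ tends to $(M,\Theta,\Phi^n,V^n)$ in total variation. Lemma 6 then gives

$$h_\lambda(Y^n|M,\Theta)\to h_\lambda(V^n|M). \tag{9}$$

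For $r\in\mathcal B_\nu$ we have $L^{-1}\log|Y_k(r)|^2-S_{k,\nu}\to0$ in probability. Cutting the sorted log-magnitudes at their $\kappa-1$ largest gaps thus recovers $\tilde\Phi_k$ with probability tending to one. By Fano's inequality,

$$h_\lambda(Y^n)=h_\lambda(a^n,\tilde\Phi^n,Y^n)-h_\lambda(a^n|\tilde\Phi^n,Y^n)+o(1).$$

By scale invariance and Lemma 6, the first term equals

$$h_\lambda(a^n)+h_\lambda(\tilde\Phi^n,\tilde V^n|a^n)=n\kappa\log L+h_\lambda(S^n,\Phi^n,V^n)+o(1).$$

Write $V^\circ$ for the collection of all $V_k(r_\nu)$. By scale invariance and Lemma 8, the second term satisfies

$$h_\lambda(a^n|\tilde\Phi^n,Y^n)=h_\lambda(\tilde V^\circ|\tilde\Phi^n,Y^n)\le h_\lambda(\tilde V^\circ|\tilde S^n,\tilde W^n)\le h_\lambda(V^\circ|S^n,W^n)+o(1).$$

Subtracting gives $h_\lambda(Y^n)\ge n\kappa\log L+h_\lambda(S^n,W^n)-o(1)$. With (9), this yields $I(M,\Theta;Y^n)\ge n\kappa\log L+J-o(1)$, and Proposition 5 follows. ∎

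## 4 Discussion and Summary

The capacity of a non-coherent network without feedback has been determined to within $o(1)$. The feedback capacity has been determined to the same precision when $K<\infty$, and Theorem 3(c) shows that this hypothesis cannot simply be deleted.

Cooperating transmitters can use the simplices of levels of all layerings, whereas independent transmitters must fit a product distribution inside their union. For a full $m\times m$ triangular matrix the resulting gain is exactly $\log(m^m/m!)$, whatever the fading law. In Wyner's network the gain per transmitter tends to one nat. The combinatorial quantities in Corollary 4(iii) are classical: they are the volume of Stanley's order polytope [9] and, up to normalization, the graph entropy used by Kahn and Kim [10].

For fading with memory, our formulas are in general limits over the block length. We do not know whether the condition $K<\infty$ can be dropped for Gaussian processes.

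## A On Feedback and Knowledge of the Past

We show that $\chi^+\le\chi_{\rm FB}$ if $K<\infty$. The idea is that an uninformed transmitter can guess the message of an informed one and test the guess by rejection sampling.

Fix $\varepsilon\in(0,1)$. The value of an informed scheme is the sum of the bounded terms

$$j_k=h_\lambda(W_k|W^{k-1})-h_\lambda(V_k|M,V^{k-1})-\log\kappa! .$$

Take such a scheme of length $N$ and value at least $N\chi^+-1$. Let $k_0\in\{0,\dots,N\}$ minimize $\sum_{k\le k_0}(j_k-\chi^++\varepsilon)$. The remaining terms sum to at least $\varepsilon N-1$, so $N-k_0\to\infty$ with $N$.

Absorb $V^{k_0}$ into $M$ and restart the clock. This can only increase the $j_k$. We obtain arbitrarily long informed schemes all of whose initial segments satisfy

$$j_1+\dots+j_n\ge n(\chi^+-\varepsilon). \tag{10}$$

Let $P_k$ be the law of $(M,V^k)$. Let $Q_k$ be its law when $M$ is redrawn independently of the fading. By data processing, $D_k=D(P_k\|Q_k)$ is nondecreasing and at most $K$.

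Given a large integer $A$, we can therefore find consecutive powers $n_0\ge A$ and $n=An_0$ of $A$ such that $D_n-D_{n_0}\le A^{-2}$. Put $\Lambda=dP_{n_0}/dQ_{n_0}$. Since $D(P_n\|\Lambda Q_n)=D_n-D_{n_0}$, Pinsker's inequality shows that $P_n$ and $\Lambda Q_n$ are within $1/A$. Let $B=e^{(K+1)/\varepsilon}$. Since $\mathsf E_P\log^+\Lambda\le K+1$, we have $P_{n_0}(\Lambda>B)\le\varepsilon$.

Consider the following uninformed scheme of length $n$. Draw $M$ independently of the fading, follow the informed rule for $n_0$ steps, and *accept* with probability $\min(\Lambda/B,1)$.

- After acceptance, continue with the informed rule.
- After rejection, make a fixed choice for a time that is uniform on $\{0,\dots,l-1\}$. Then repeat a fixed FB scheme of length $l$ and value $J$, with fresh messages.

The acceptance probability $p$ satisfies $1-\varepsilon\le Bp\le1$. We bound the value from below by conditioning the terms with $k>n_0$ on the outcome and on the waiting time. The first $n_0$ terms contribute $O(n/A)$. Below, $o(1)$ refers to $A\to\infty$.

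Restricted to acceptance, the law of $(M,V^n)$ is within $1/A$ of $B^{-1}\min(1,B/\Lambda)P_n$. The latter is $P_n$ restricted to two events: one of probability at least $1-\varepsilon$, decided at time $n_0$ with extra randomness, and an independent one of probability $1/B$. Two applications of Lemma 6, together with (10), show that acceptance contributes at least

$$n\big(B^{-1}(\chi^+-\varepsilon-2\omega(\varepsilon))-o(1)\big).$$

For the fixed scheme, let $q$ be the $\lambda$-density of $V^l$ given its message, and put

$$u(g)=h_\lambda(W^l|G_{-\infty}^0=g)+\mathsf E[\log q(V^l|M)\,|\,G_{-\infty}^0=g]-l\log\kappa! .$$

Then $u$ is integrable, and $\mathsf Eu=J-I(W^l;G_{-\infty}^0)\ge J-K$.

A copy that starts after time $i$ contributes at least $\mathsf E[u(G_{-\infty}^i);\text{rejection}]$. Indeed, conditioning on the whole past reduces its output entropy, and the cross-entropy with $q$ bounds its conditional entropy from above. Apart from end effects, each $i\ge n_0$ is a starting time with probability $1/l$. By the $L^1$ ergodic theorem, rejection therefore contributes at least $n((1-p)(J-K)/l-o(1))$.

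The total value is at most $n\chi_{\rm FB}$. Let $A\to\infty$, and then let $l\to\infty$ with $J/l\to\chi_{\rm FB}$. For a limit point $p$ we obtain

$$Bp\,\chi_{\rm FB}\ge\chi^+-\varepsilon-2\omega(\varepsilon).$$

Letting $\varepsilon\to0$ completes the proof. ∎

## B A Network without a Feedback Fading Number

Take $\mathcal R_0=\{0,2\}$, $\mathcal R_1=\{1,2\}$ and $\mathcal R_2=\{0,1,2,3\}$. Then $\kappa=3$, and the two layerings order the transmitters as $(0,1,2)$ and $(1,0,2)$. The fading will reward the correct choice between them. Learning that choice will require occasional non-separated inputs, whose cost grows with the SNR.

*The fading.* Let $\Omega$ be a Haar-distributed 2-adic integer. The *rank* of time $k$ is the 2-adic valuation of $k+\Omega$, so times of rank $j$ recur with period $2^{j+1}$. The *parents* of a time of rank $j$ are the $d_j=4j+8$ most recent times of rank $j+1$. Each time of rank $j+1$ thus has $2d_j$ children.

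Attach an independent fair bit, a *share*, to each child–parent pair. Let $\pi_k$ be the sum modulo 2 of the shares between $k$ and its parents.

Given these variables, the nonzero entries are independent. Each has $\log|H|^2$ uniform on $[0,1]$ and an independent phase. The binary digits of $\arg H/2\pi$ are independent and fair, with the following exceptions:

- If $k$ has rank 0, the first $b$ digits of $H_k(2,\pi_k)$ are zero.
- If $k$ has rank $j+1$, digits $N_j+1,\dots,N_j+2d_j$ of $H_k(2,\pi_k)$ are its shares with its children.
- The first digit of $H_{k-1}(0,2)$ is $\pi_k$.
- The first digit of $H_k(3,2)$ is the parity of the rank of $k$.

The process is a factor of the product of an ergodic rotation and an IID process, so it is stationary and ergodic. It is bounded, and the expected number of prescribed digits per unit time is finite. Hence (1) holds.

Put $\beta=b\log2$. In this appendix the constants $c$ do not depend on $b$ or on the integers $N_j$.

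**Lemma 9.** *Fix $b$. If $m$ is large enough and $N_j\le m$ for $j<m$, then at $L=m^2$ we have $C_{\rm FB}\ge3\log L+\beta/2-c$.*

*Proof.* A preamble of negligible relative length identifies $\Omega$ modulo $2^{m+1}$ with arbitrarily small error probability. Indeed, let Transmitter 2 send a constant, and average $Y_k(3)$ over residue classes. The class of ranks above $m$ is the only one in which both parities have positive frequency.

Just before each time $k$ of rank $m$, activate only Transmitter 2 and read $\pi_k$ from $Y_{k-1}(0)$. At all other times draw independent symbols $a_k(1),a_k(2),a_k(3)$ of uniform phases, with $L^{-1}\log|a_k(\nu)|^2$ uniform on $[\frac56,1]$, $[\frac12,\frac23]$ and $[\frac16,\frac13]$. Send them from Transmitters $\hat\pi_k$, $1-\hat\pi_k$ and 2. For ranks below $m$, the estimate $\hat\pi_k$ is computed from the shares read at the parents. For ranks above $m$ it is arbitrary.

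Each reading involves $O(m)$ digits and a perturbation of order $e^{-L/12}$. The probability that the perturbation alters these digits is at most $2^{O(m)}e^{-L/24}$. A time of rank 0 has $e^{O(m\log m)}$ ancestors of rank at most $m$. Its estimate is thus correct with probability $1-o(1)$.

The mutual information is at least $\sum_kI(a_k;Y_k|a^{k-1},Y^{k-1})$. When $a_k$ is sent, its term is at least $3\log(L/6)$ minus the $h_\lambda$-entropies of

$$Y_k(2)/a_k(1),\qquad Y_k(1-\hat\pi_k)/a_k(2),\qquad Y_k(3)/a_k(3).$$

These entropies sum to at most $c$. At the times identified as having rank 0, they sum to at most $c-\beta$, because the first normalized phase lies in a fixed arc of length $2^{1-b}$ with probability $1-o(1)$. The times at which $a_k$ is not sent cost $O(2^{-m}(\log L+\beta))=o(1)$. ∎

**Lemma 10.** *Fix $b$ and $m$. If first $L$ and then $N_m$ are chosen large enough, then $C_{\rm FB}\le3\log L+3\beta/8+c$, whatever the other $N_j$.*

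*Proof.* Call a separated input at time $k$ a *hit* if its strongest transmitter is $\pi_k$, and a *miss* otherwise. In a long transmission, let $p$ be the expected fraction of non-separated inputs. Let $\theta$ be the expected fraction of times of rank 0 that are not misses.

The time average of $\mathsf E\Gamma_k$ in (7) is at most $c$, because the magnitudes of the entries have a fixed bounded density and are independent of the phases. To bound $h_\lambda(Y_k|M,Y^{k-1})$ from below, condition also on $\Omega$ and the shares, and keep only the term with the largest coefficient at each receiver. Each prescribed digit of that term costs $\log2$. The rate is therefore at most

$$(3-p/2)\log L+\beta\theta/2+c .$$

If $p\log L\ge\beta$, we are done. Otherwise $p=o(1)$, and it suffices to show that $\theta\le3/4$. Here $o(1)$ denotes terms whose time average is arbitrarily small when first $L$ and then $N_m$ are large.

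Call a time $k$ of rank $j\le m$ *locked* if $X_{k-1}$ is separated and either $j=m$ or some parent of $k$ is a miss. Let $E$ be an event, determined by $M$, $\Omega$, $Y^{k-1}$ and $(\pi_i)_{i<k}$, on which $k$ is locked. We claim that

$$\Pr(E,\ \text{hit at }k)\le\tfrac12\Pr(E)+o(1). \tag{11}$$

Split $E$ according to the first missed parent $i$; if $j=m$, let $i$ be the latest parent. Condition on $M$, $\Omega$ and all shares, and flip the share between $k$ and $i$. This preserves the law of the shares and flips $\pi_k$. Before time $k$ it affects only $H_i(2,\pi_i)$ and $H_{k-1}(0,2)$.

At a miss, $H_i(2,\pi_i)$ is added, with relative weight at most $e^{-\sqrt L/2}$, to the independent entry $H_i(2,1-\pi_i)$, which has a fixed density. The output law thus changes by $o(1)$ in total variation. At a separated input, $H_{k-1}(0,0)$ masks $H_{k-1}(0,2)$ in the same way. If $j=m$, the entry $H_i(2,\pi_i)$ moves by at most $c2^{-N_m}$, so the Gaussian noise limits the change to $c2^{-N_m}\|X_i\|$.

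Hence the law of $Y^{k-1}$, restricted to each part of $E$, changes by $o(1)$. An input can be a hit for only one value of $\pi_k$, and (11) follows.

Let $u_j$ be the expected fraction of times of rank $j$ that are not locked. Then $u_m=o(1)$. Up to probability $o(1)$, an unlocked time of rank $j<m$ has hits at all its parents. By Markov's inequality, the average probability that more than half of its parents are unlocked is at most $2u_{j+1}$. By repeated use of (11), the probability that it has at least $d_j/2$ locked parents, all of them hits, is at most $2^{-d_j/2}+o(1)$. Thus

$$u_j\le2u_{j+1}+2^{-2j-4}+o(1),$$

which gives $u_0\le1/8+o(1)$. A last use of (11) gives $\theta\le9/16+o(1)$. ∎

Choose $b$ so that $\beta/8>2c$. Choose $m_1<m_2<\cdots$ recursively, with $m_i$ large enough for Lemma 9 and larger than all previously chosen $N_j$. For each $i$, choose $L_i\ge i$ and $N_{m_i}$ by Lemma 10. Set the other $N_j$ to zero. Then $C_{\rm FB}-3\log L$ has upper limit at least $\beta/2-c$ and lower limit at most $3\beta/8+c$. This proves Theorem 3(c). ∎

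## C Proof of Corollary 4

(i) In every scheme the $V_k$ are IID standard Gaussian vectors independent of $M$, and $V_k$ is independent of $\Phi_k$. A standard Gaussian vector $N\in\mathbb C^b$ has $\mathsf E\log\|N\|^2=\psi(b)$. By (5),

$$h_\lambda(R(\phi,V_k))-h_\lambda(V_k)=\sum_\nu g(|\mathcal B_\nu|).$$

Each time instant therefore contributes at most $H(\Phi_k)+\mathsf E\sum_\nu g(|\mathcal B_\nu|)-\log\kappa!$, with equality for IID layerings. Maximizing over the law of $\Phi_k$ gives the formula.

(ii) Here $\kappa=m$. The first layer has two receivers and every other layer has one, so $\sum_\nu g(|\mathcal B_\nu|)=c_m$. The layerings correspond to the $2^{m-1}$ orders in which every initial set of transmitters is an interval. This gives $\chi_{\rm SU}$.

A MAC scheme of length one has value $c_m+\sum_th(U(t))$, and its levels must be unimodal in $t$. Let $[\alpha_t,\beta_t]$ be the smallest closed interval carrying $U(t)$. Independence forces $\alpha_j\ge\min(\beta_i,\beta_l)$ whenever $i<j<l$.

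Choose $t^*$ maximizing $\beta_t$. The intervals to its left have disjoint interiors, and so do those to its right. The interval of $t^*$ can be added to one of these two families. Thus, for some $a+a'=m$,

$$\sum_th(U(t))\le\sum_t\log(\beta_t-\alpha_t)\le-a\log a-a'\log a' .$$

The balanced split is best. It is attained by uniform levels on $a$ increasing intervals of length $1/a$, followed by $a'$ decreasing intervals of length $1/a'$.

(iii) All layers are singletons, and they pair each receiver with a transmitter that it hears. In a triangular matrix the only such pairing is the diagonal. The layerings are therefore the linear extensions of $\succ$, the ratio lists are empty, and $V_k$ is the diagonal up to known phases.

The first term of (2) is at most $n\log(e(\succ)/m!)$, with equality for IID uniform layerings. The second is the entropy of $n$ diagonals, which an informed message reduces by at most $n\epsilon_n$. With (4), this proves the claims for SU and FB.

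For independent transmitters, $r\succ t$ forces the interval carrying $U_k(r)$ to lie above that carrying $U_k(t)$. The lengths of these intervals are thus admissible weights, which gives the upper bound. Conversely, given $w$, use uniform levels on intervals of length $w_t$, each starting at the largest weight of a chain strictly below $t$.

(iv) Given $(M,V^{k-1})$, the variable $V_k$ is Gaussian with some variance $\sigma_k^2\in[1-\rho^2,1]$. Hence

$$J=\sum_k\big(\mathsf E\log|V_k|^2-1-\mathsf E\log\sigma_k^2\big).$$

Without feedback $\mathsf E\log|V_k|^2=-\gamma$, and a fixed antenna attains $\sigma_k^2=1-\rho^2$ for $k\ge2$. This gives $\chi_{\rm SU}$.

With feedback, use one antenna throughout each frame of length $l$. Switch antennas after a frame if its last sample has modulus below $\delta$. For $N\sim\mathcal N_{\mathbb C}(0,1)$, put $p=\Pr(|N|<\delta)$ and

$$u(v)=\sum_{k\ge1}\Big(\gamma+\mathsf E\log\big|\rho^kv+\sqrt{1-\rho^{2k}}\,N\big|^2\Big).$$

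Stationarity gives $\mathsf Eu(N)=0$. Since $0\le\gamma+\mathsf E\log|z+N|^2\le|z|^2$,

$$0\le u(v)-\sum_{k\ge1}\log(1-\rho^{2k})\le c|v|^2 .$$

As $l\to\infty$, the gains of the used and unused antennas at the end of a frame tend to independent standard Gaussians, uniformly over frames and with uniformly integrable squares. A switch raises $\log\sigma_k^2$ at one instant by at most $-\log(1-\rho^2)$. The excess of a frame's contribution over $l\chi_{\rm SU}$ therefore has lower limit at least

$$\mathsf E[u(N);|N|\ge\delta]+p\log(1-\rho^2)\ge p\big(-\log(1-\rho^4)-c\delta^2\big).$$

This is positive for small $\delta$, so a sufficiently large fixed $l$ gives $\chi_{\rm FB}>\chi_{\rm SU}$. ∎
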